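\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mca}{\mathcal{A}}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title{A Short Proof of the Bi-UF Positive Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A positive semiring is a subsemiring of $\rr_{\ge 0}$ containing $0$ and $1$. Baeth, Chapman, and Gotti conjectured in 2021 that a positive semiring with unique factorization under both addition and multiplication must equal $\nn_0$, and Graia proved this in 2026. We give a short, self-contained proof that rests on two identities, one for the square of a difference and one for a sum of two cubes.
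\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

A \emph{positive semiring} is a set $S$ of nonnegative real numbers that contains $0$ and $1$ and is closed under sums and products. It carries two monoids, $(S,+)$ and the multiplicative monoid $S^\bullet = S \setminus \{0\}$, and it is called a \emph{bi-UFS} when both have unique factorization. The fundamental theorem of arithmetic makes $\nn_0$ a bi-UFS. The Bi-UF Positive Conjecture of Baeth, Chapman, and Gotti~\cite[Conjecture~7.7]{BCG21} says that there is no other example.

The first results concerned semirings with prescribed generators. Deng, Gotti, and Zeng~\cite{DGZ26} treated one rational generator, Gotti et al.~\cite{GGHL26} one quadratic generator, and Bilakanti et al.~\cite{BGKLLPYY26} finitely many algebraic generators. Graia~\cite[Theorem~4.3]{G26} then settled the general case. That proof shows that a counterexample has no nontrivial units and contains an irrational element that is an atom for both operations. It excludes such an element by a case analysis on additive lengths. A second proof, valid for additively reduced semidomains, is due to Panse; we know of it only through the report in~\cite[Section~1]{GGP26}.

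Two generalizations have followed. Gotti, Graia, and Panse~\cite[Theorem~1.1]{GGP26} classified the semidomains whose two monoids are length-factorial. Their tools include the common atom above and a cancellation lemma for divisibility, obtained from binomial expansions of arbitrarily high degree and a limit in a cone. Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26} proved that $\nn_0$ is the only positive semiring whose two monoids are Krull. They treat algebraic and transcendental elements separately, using polyhedral cones and Dirichlet's unit theorem for the former.

In this paper we prove the conjecture from the identities
\[
	(2y-x)^2 = x^2 + 4y(y-x) \qquad \text{and} \qquad (a+m)(a^2-ma+m^2) = a^3+m^3.
\]
The first shows that, in a bi-UFS, a quotient of two elements of $S$ that lies in the ring $S-S$ already lies in $S$. The second violates this conclusion whenever there is an additive atom $a \ne 1$. We need no description of the units or the rational elements of $S$, no common atom, no case analysis on lengths, and no limit.

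Several ingredients come from the papers above. The use of additive coordinates, and the idea of testing a prime against a square, are from~\cite[Section~2 and Lemma~3.2]{G26}, which covers the case $pg=1$ of our Lemma~\ref{l:prime}. The conclusion of Proposition~\ref{p:cancel}, and its reduction to primes, appear in~\cite[Lemma~3.5]{GGP26} under a different standing hypothesis on $(S,+)$. The element $a^2-a+1$ occurs in both~\cite{G26} and~\cite{GGP26}, and a large integer is substituted into a homogeneous quartic to compare coordinates in~\cite[Lemma~5.2]{BGKP26}. The simplification here comes from two choices. Doubling the positive part of an element gives the cancellation property after a single squaring, and the element $a^2-ma+m^2$ then gives a contradiction for an arbitrary additive atom $a \ne 1$.

Section~\ref{s:prelim} sets up the coordinates, Section~\ref{s:cancel} proves the cancellation property, and Section~\ref{s:conjecture} deduces the conjecture. None of the results cited above is used in the proofs.

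\section{Notation and a preliminary lemma} \label{s:prelim}

All monoids are commutative and cancellative. An \emph{atom} is a nonunit that is not a product of two nonunits. A monoid is a \emph{UFM} if every nonunit is a product of atoms in exactly one way, up to order and associates. A nonunit $p$ is \emph{prime} if $p \mid bc$ implies $p \mid b$ or $p \mid c$. Comparing factorizations shows that the atoms of a UFM are prime, so each element of a UFM is a unit times a (possibly empty) product of primes. See~\cite{GH06} for this terminology.

For a positive semiring $S$, we write $\mca_+(S)$ for the set of atoms of $(S,+)$, called \emph{additive atoms}, and we put
\[
	G = S-S = \{y-x : x,y \in S\}.
\]
This is a subring of $\rr$ containing $S$. The next lemma is known (see~\cite[Section~2]{G26} and~\cite[Proposition~3.1]{BCG21}); we include its proof.

\begin{lemma} \label{l:coordinates}
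	Let $S$ be a positive semiring such that $(S,+)$ is a UFM.
	\begin{enumerate}
		\item[(1)] The set $\mca_+(S)$ is a $\zz$-basis of $G$, and $S$ consists of the elements of $G$ with no negative coordinate in this basis.
		\item[(2)] The element $1$ belongs to $\mca_+(S)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) The only unit of $(S,+)$ is $0$, so the elements of $S$ are exactly the finite sums of additive atoms. Hence these atoms span $G$. A nontrivial integer relation among them would give two different factorizations of one element of $S$, after its negative terms are moved to the other side.

	(2) Since $S \ne \{0\}$, there is an additive atom $b$. An equality $1=x+y$ with $x,y \in S^\bullet$ would split it as $b=bx+by$.
\end{proof}

In this setting, $\coeff_a(g)$ denotes the coordinate of $g \in G$ at the additive atom $a$.

\section{A cancellation property} \label{s:cancel}

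\begin{lemma} \label{l:prime}
	Let $S$ be a positive semiring such that $(S,+)$ is a UFM, and let $p$ be a prime of $S^\bullet$. If $g \in G$ and $pg \in S$, then $g \in S$.
\end{lemma}

\begin{proof}
	Suppose that $g \notin S$. Separating the positive and negative coordinates of $g$, write $g=y-x$, where $x,y \in S$ and no additive atom occurs in both. Put $h=2y-x$. Then $h$ has the same negative coordinates as $g$, so $h \notin S$; in particular, $h \ne 0$. Since $h=y+g$ and $h^2=x^2+4yg$, both
	\[
		ph = py+pg \qquad \text{and} \qquad ph^2 = px^2+4y(pg)
	\]
	belong to $S^\bullet$. The equality $(ph)^2=p(ph^2)$ now shows that $p$ divides $(ph)^2$ in $S^\bullet$. As $p$ is prime, it divides $ph$ in $S^\bullet$. This means that $h \in S$, a contradiction.
\end{proof}

\begin{prop} \label{p:cancel}
	Let $S$ be a bi-UFS positive semiring. If $s \in S^\bullet$ and $g \in G$ satisfy $sg \in S$, then $g \in S$.
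\end{prop}

\begin{proof}
	Write $s=up_1 \cdots p_n$, where $u$ is a unit and $p_1,\dots,p_n$ are primes of $S^\bullet$. Then $p_1 \cdots p_n g = u^{-1}(sg) \in S$. Each product $p_{i+1} \cdots p_n g$ lies in the ring $G$, so Lemma~\ref{l:prime} removes the factors $p_1,\dots,p_n$ one at a time.
\end{proof}

\section{The Bi-UF Positive Conjecture} \label{s:conjecture}

\begin{theorem} \label{t:main}
	The only bi-UFS positive semiring is $\nn_0$.
\end{theorem}

\begin{proof}
	We noted in the introduction that $\nn_0$ is a bi-UFS. Now let $S$ be any bi-UFS positive semiring, and suppose that it has an additive atom $a \ne 1$. Choose an integer $m > \coeff_a(a^2) \ge 0$, and put
	\[
		g = a^2-ma+m^2 \in G.
	\]
	Since $(a+m)g = a^3+m^3 \in S$, Proposition~\ref{p:cancel} gives $g \in S$. But $1$ and $a$ are distinct basis elements by Lemma~\ref{l:coordinates}, so $\coeff_a(m^2)=0$ and
	\[
		\coeff_a(g) = \coeff_a(a^2)-m < 0,
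	\]
	a contradiction. Therefore $1$ is the only additive atom, and $S=\nn_0$.
\end{proof}

\begin{remark}
	The order of $\rr$ was used only to ensure that $0$ is the sole unit of $(S,+)$. The same proof therefore applies to any subsemiring of a field with this property, and shows that it is isomorphic to $\nn_0$ if both of its monoids are UFMs. This recovers the additively reduced classification attributed to Panse in~\cite{GGP26}.
\end{remark}

\end{document}
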